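\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\H{{\mathcal H}}
\def\K{{\mathcal K}}
\def\M{{\mathcal M}}
\def\Sm{{\mathcal S}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\rr{{\bf r}}
\def\e{\varepsilon}
\def\l{\lambda}
\def\g{\gamma}
\def\d{\delta}
\def\Hf{\H_{\rm f}}

\title{Equality in the entropy bound and the Jost--Schroer theorem for local nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\A$ be a Haag dual, Poincar\'e covariant net of von Neumann algebras on $\RR^{d+1}$, $d\geq 2$, with the Bisognano--Wichmann property. We show that a closed symmetric operator affiliated with a double cone algebra, which creates a vector of bounded mass from the vacuum, is selfadjoint and is a smeared generalized free field, up to a constant. No assumption is made on products of such operators or on their growth under translations. If there is a mass gap, these fields generate a tensor factor of $\A$. It follows that, among vectors of bounded mass, the entropy bound of Longo and Morinelli is attained only through free fields. It also follows that the net of standard subspaces of a non-trivial $\A$ is never a dual net.
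\end{abstract}

\section{Introduction}
Longo and Morinelli \cite{LM} have shown that the local entropy of a vector is bounded by a quantity that depends only on the spacetime symmetries. In this paper we ask when their bound is attained. The answer is a characterization of free fields.

Let $\A$ be a Haag dual, Poincar\'e covariant net of von Neumann algebras on a Hilbert space $\H$, with vacuum vector $\Omega$ and the Bisognano--Wichmann property. With a double cone $O\subset\RR^{d+1}$, $d\geq2$, one associates the standard subspaces
\[
H_\A(O)=\overline{\A(O)_{\rm sa}\Omega}\ \subset\ H^d(O)=\bigcap_{W\supset O}H_\A(W)\,,
\]
where $W$ runs over the wedges. The larger one is determined by the anti-unitary representation $\tilde U$ of the proper Poincar\'e group \cite{BGL,LM}. The bound of \cite{LM} reads
\begin{equation}\label{bound}
S_\A(\phi|\!|O)\equiv S\big(\phi|\!|H_\A(O)\big)\ \leq\ S\big(\phi|\!|H^d(O)\big)\equiv S_{\tilde U}(\phi|\!|O)\,,\qquad \phi\in\H\,.
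\end{equation}
It is suggested in \cite{LM} that the inclusion $H_\A(O)\subset H^d(O)$ is possibly always strict, and the analogous statement is proved there for diffeomorphism covariant nets on the circle. Bounds of the entropy by the energy were obtained later in \cite{L24,HLM}.

Let $M$ be the mass operator. A vector has \emph{bounded mass} if it lies in a bounded spectral subspace of $M$; one-particle vectors are the main example. Such vectors are dense in $H^d(O)$, and the question is which of them are created by operators localized in $O$. Let $\Hf$ be the closed linear span of the vectors of bounded mass that are orthogonal to $\Omega$ and belong to $H_\A(O)$ for some $O$.

We shall prove that $\A$ contains the free net with one-particle space $\Hf$, and that the operators creating these vectors are its field operators (Theorem \ref{main}). If there is a mass gap, then
\[
\A(O)=R\big(H^d(O)\cap\Hf\big)\otimes\A_0(O)\,,
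\]
where $R$ denotes second quantization, and no local operator of $\A_0$ creates a vector of bounded mass other than a multiple of the vacuum. So a single one-particle vector in a single $H_\A(O)$ forces the massive particle it describes to decouple.

For the entropy, we shall find that, if $\phi$ has bounded mass and is orthogonal to $\Omega$ and to $\Hf$, then
\[
0<S_{\tilde U}(\phi|\!|O)<\infty\quad\Longrightarrow\quad S_\A(\phi|\!|O)<S_{\tilde U}(\phi|\!|O)\,,
\]
while equality holds on $\CC\Omega\oplus\Hf$ (Theorem \ref{entropy}). Moreover, $H_\A(O)\neq H^d(O)$ for every $O$ unless $\H=\CC\Omega$ (Corollary \ref{never}).

For Wightman fields, results of this type are classical. They are the Jost--Schroer theorem \cite{SW}, its massless version \cite{Po}, and its extensions to bounded mass \cite{Gr,Ro} and to exponentially decaying mass distributions \cite{Ba}. In the operator algebraic setting, Borchers, Buchholz and Schroer \cite{BBS} showed that operators creating one-particle vectors are affiliated with the wedge algebras of every theory with particles. They also showed that the elastic scattering is trivial, for $d\geq2$, if these operators are \emph{temperate}, namely defined and polynomially bounded on a translation invariant domain. Mund \cite{Mu} proved that temperate generators are free fields in massive theories. The assertion that generators localized in regions smaller than wedges are free fields appears in \cite[Thm.~5]{FS}; we know of no earlier proof that applies to general affiliated operators.

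The difficulty is that the classical argument starts from the vector $F_1F_2\Omega$, which need not exist for affiliated operators $F_1,F_2$. Only the matrix elements $(F_1\Omega,BF_2\Omega)$ are available. In Section \ref{S3}, we show that these satisfy the canonical commutation relations when $B$ is localized far away. Together with the positivity of the energy, this forces $F\Omega$ to be well approximated by bounded operators, and the restriction on $B$ can then be removed by analytic continuation. In Section \ref{S4}, the modular group upgrades the approximation to the existence of all products. The interplay between a commutator bound and the lowering of the energy is in the spirit of \cite{Bu}. Both sections concern a single wedge algebra and use no Lorentz symmetry.

We do not treat generators localized in spacelike cones, the tensor splitting when the mass spectrum of $\Hf$ reaches zero, or the equality case of \eqref{bound} for vectors of unbounded mass.

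\section{Standard subspaces and affiliated operators}\label{S2}
Scalar products are linear in the second variable. We refer to \cite{L} for standard subspaces and to \cite{CLR,LM} for the entropy.

\subsection{Standard subspaces and entropy}
Let $H\subset\H$ be a standard subspace, with Tomita operator $S=J\Delta^{1/2}$. We shall use the following form of Takesaki's theorem \cite{L}.
\begin{itemize}
\item[(T)] If $K\subset H$ is a closed real subspace invariant under $\Delta^{it}$, $t\in\RR$, and $\K=\overline{K+iK}$, then $\K$ reduces $\Delta$ and $J$, and $K=H\cap\K$.
\end{itemize}
Let $\Gamma(\H)$ be the Bose Fock space over $\H$. For a closed real subspace $K$, let $R(K)$ be the von Neumann algebra generated by the Weyl unitaries $e^{i(a^*(\xi)+a(\xi))}$, $\xi\in K$. By \cite{Ar}, $R(K)'=R(K')$ and $\bigcap_jR(K_j)=R(\bigcap_jK_j)$, with $K'$ the symplectic complement.

The entropy $S(\phi|\!|H)$ equals the relative entropy, on $R(H)$, between the coherent state associated with $\phi$ and the vacuum state. It is additive over direct sums and vanishes iff $\phi\in H'$ \cite{CLR,LM}.

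\begin{lemma}\label{strict}
Let $K\subset H$ be standard subspaces of $\H=\H_1\oplus\H_2$, with $H=H_1\oplus H_2$ and $K\cap H_1=\{0\}$. If $\phi\in\H_1$ and $0<S(\phi|\!|H)<\infty$, then $S(\phi|\!|K)<S(\phi|\!|H)$.
\end{lemma}
\begin{proof}
By Petz's theorem \cite{Pe}, if the relative entropy of two faithful normal states is finite and unchanged by restriction to a subalgebra, then their Connes cocycle lies in that subalgebra. On $R(H)=R(H_1)\otimes R(H_2)$, our two states are product states that agree on the second factor, so their cocycle lies in $R(H_1)$. If the entropies were equal, the cocycle would lie in $R(H_1)\cap R(K)=\CC$. The two states would coincide, and $S(\phi|\!|H)=0$.
\end{proof}

\subsection{Affiliated operators}
Let now $\M$ be a von Neumann algebra with a cyclic and separating unit vector $\Omega$. We put $H=\overline{\M_{\rm sa}\Omega}$, $\omega=(\Omega,\cdot\,\Omega)$ and $\sigma_t={\rm Ad}\,\Delta^{it}$. For $\psi\in H+iH$, let $F(\psi)$ be the closure of
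\[
C\Omega\mapsto C\psi\,,\qquad C\in\M'\,.
\]
Then $F(\psi)$ is affiliated with $\M$ and $F(S\psi)\subset F(\psi)^*$. Every closed operator affiliated with $\M$ that maps $\Omega$ to $\psi$ extends $F(\psi)$. The same construction applies to subalgebras, and a selfadjoint operator has no proper symmetric extension. Therefore:
\begin{itemize}
\item[(U)] Let $\M_1\subset\M$ be a von Neumann subalgebra and $\xi\in\overline{(\M_1)_{\rm sa}\Omega}$. If $F(\xi)$ is selfadjoint, then it is affiliated with $\M_1$, and it is the only closed symmetric operator affiliated with $\M_1$ that maps $\Omega$ to $\xi$.
\end{itemize}
We say that $\xi,\eta\in H$ form a \emph{canonical pair} if
\begin{equation}\label{can}
\Im(\xi,B\eta)=\omega(B)\,\Im(\xi,\eta)\,,\qquad B\in\M'_{\rm sa}\,.
\end{equation}
This is the relation $[F(\xi),F(\eta)]=2i\Im(\xi,\eta)$, in the sense of forms on $\M'\Omega$. A real subspace of $H$ is \emph{canonical} if all its pairs are canonical. Its closure is then canonical too.

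\subsection{Approximation by bounded operators}
For $\psi\in\H$, $t>0$, $0<\g<1$ and $0<\d\leq1$, set
\[
\kappa(t,\psi)=\inf_{A\in\M}\big(\|\psi-A\Omega\|+t\|A\|\big)\,,\qquad
\|\psi\|_{\g,\d}=\sup_{t\geq\d}\,t^{-\g}\kappa(t,\psi)\,.
\]
Thus $\kappa$ is the $K$-functional of real interpolation theory. The norm $\|\psi\|_{\g,\d}\leq\d^{-\g}\|\psi\|$ is always finite. We call $\psi$ \emph{$\g$-regular} if $\|\psi\|_{\g,\d}$ stays bounded as $\d\to0$. In this case, by choosing operators that attain the infimum at $t=2^{-n}$ within a factor $2$ and taking differences, we get
\begin{equation}\label{dec}
\psi=\sum_{n\geq0}A_n\Omega\,,\qquad \|A_n\Omega\|\leq c\,2^{-n\g}\,,\quad \|A_n\|\leq c\,2^{n(1-\g)}\,,
\end{equation}
where the operators $A_n\in\M$ do not depend on $\g$.

\begin{lemma}\label{norms}
$(i)$ Let $T$ be a real linear operator on $\H$ and $\|T\|\leq\beta\leq C$. Suppose that, for every $A\in\M$, there is $A_1\in\M$ with $TA\Omega=A_1\Omega$ and $\|A_1\|\leq C\|A\|$. Then
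\[
\|T\psi\|_{\g,\d}\leq\beta^{1-\g}C^\g\|\psi\|_{\g,\d}\,.
\]
$(ii)$ If $Y\subset H$ is canonical and $\psi\in Y+iY$, then
\[
\|\psi\|_{\g,\d}\leq\|S\psi\|_{\g,\d}+\|\psi\|\,.
\]
\end{lemma}
\begin{proof}
$(i)$: We have $\kappa(t,T\psi)\leq\beta\,\kappa(tC/\beta,\psi)$, and $tC/\beta\geq t$.

$(ii)$: Write $\psi=\xi+i\eta$ with $\xi,\eta\in Y$. By \eqref{can} with $B=C^*C$, $C\in\M'$,
\[
\|C\psi\|^2-\|CS\psi\|^2=\big(\|\psi\|^2-\|S\psi\|^2\big)\|C\Omega\|^2\,.
\]
So $CS\psi\oplus\|\psi\|C\Omega\mapsto C\psi$, extended by zero on the orthogonal complement of its domain, is a contraction $\H\oplus\H\to\H$ that intertwines the actions of $\M'$. Hence $\psi=X_1S\psi+\|\psi\|X_2\Omega$ with contractions $X_1,X_2\in\M$, and
\[
\kappa(t,\psi)\leq\kappa(t,S\psi)+t\|\psi\|\,.
\]
We use this for $t\leq1$, and $\kappa(t,\psi)\leq\|\psi\|$ for $t\geq1$.
\end{proof}

\section{Commutation relations on a wedge}\label{S3}
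In this section and the next one, $(\M,U,\Omega)$ is a two-dimensional Borchers triple. Namely, $\M$ and $\Omega$ are as above and, in light ray coordinates $x=(u,v)$,
\[
U(x)=e^{i(vP-uQ)}\,,\qquad P,Q\geq0\,,\qquad U(x)\Omega=\Omega\,,
\]
is a representation of $\RR^2$ such that $\M(x)\equiv U(x)\M U(x)^*\subset\M$ for $x\geq0$. The order on $\RR^2$ is componentwise, and $\rr$ stands for $(r,r)$. We put $N=PQ$, so $\partial_u\partial_vU=NU$, and we assume that
\begin{equation}\label{kerN}
\ker N=\CC\Omega\,.
\end{equation}
By Borchers' theorem \cite{Bo92},
\[
\Delta^{it}U(u,v)\Delta^{-it}=U(e^{2\pi t}u,e^{-2\pi t}v)\,,\qquad JU(x)J=U(-x)\,.
\]
So $N$ commutes with $\Delta$ and $J$. A vector fixed by $\Delta^{it}$ is fixed by $U$, hence $\ker\log\Delta=\CC\Omega$. By Lemma \ref{norms} $(i)$, $\g$-regularity is preserved by $\Delta^{it}$ and by $U(x)$, $x\geq0$.

For $r>0$, let $L_r$ be the closed real space of the vectors $\xi\perp\Omega$ such that
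\[
f(N)\xi\in\overline{\big(\M\cap\M(\rr)'\big)_{\rm sa}\Omega}\quad\text{for all bounded, real Borel functions } f\,.
\]
The union $L=\bigcup_rL_r$ is invariant under $\Delta^{it}$ and under $U(x)$, $x\geq0$. We set
\[
K=\overline L\,,\qquad \K=\overline{K+iK}\,.
\]
As $P,Q\geq0$, a vector orthogonal to $U(x)\xi$ for $x$ in an open set is orthogonal to all translates of $\xi$. So $\K$ is $U$-invariant. By (T), $\K$ reduces $\Delta$ and $J$, and $K=H\cap\K$.

\begin{theorem}\label{ccr}
$K$ is canonical.
\end{theorem}
The proof takes three lemmas.

\subsection{Commutators seen from a distance}
\begin{lemma}\label{far}
If $\xi,\eta\in L_r$ and $x,y\geq3\rr$, then $U(x)\xi$ and $U(y)\eta$ form a canonical pair.
\end{lemma}
\begin{proof}
Let $X$ be the real space of the $U$-smooth vectors that belong to $L_r$ with all their derivatives, and whose $N$-spectrum is a compact subset of $(0,\infty)$. By smearing and by \eqref{kerN}, $L_{2r/3}\subset\overline X$. After renaming $r$, it suffices to consider $\xi,\eta\in X$ and $x,y\geq2\rr$.

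Fix $B\in\M'_{\rm sa}$ with $\omega(B)=0$. We have to show the vanishing of
\[
c(\xi,\eta;x,y)=\Im\big(U(x)\xi,BU(y)\eta\big)=-c(\eta,\xi;y,x)\,.
\]
The expectation of a product of three commuting selfadjoint operators is real, so
\begin{equation}\label{loc}
c(\xi,\eta;x,y)=0\qquad\text{if } x\geq0\,,\ y\geq x+\rr\,.
\end{equation}

\emph{Step 1: an evolution equation.} Fix $\l>0$ and $\ell\geq r$. For $u\geq0$ and $v\geq r$, set
\[
G(\xi,\eta)(u,v)=\int_{-r}^\infty e^{-\l s}\,c\big(\xi,\eta;(u,v+s),(u+\ell,v)\big)\,ds\,.
\]
Then $|G(\xi,\eta)|\leq C\|\xi\|\|\eta\|$, with $C=\|B\|e^{\l r}/\l$. Let $\Pi$ be the averaging operator
\[
(\Pi g)(v)=\l\int_0^\infty e^{-\l s}g(v+s)\,ds\,.
\]
It is a contraction in the supremum norm, and $\Pi=\l(\l-\partial_v)^{-1}$ on bounded functions.

Write $\xi_u=-iQ\xi$ and $\xi_v=iP\xi$, so that $(\xi_u)_v=N\xi$. By \eqref{loc} the integrand vanishes at $s=-r$, and a partial integration gives $G(\xi_v,\eta)=\l G(\xi,\eta)$. It follows that
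\[
\l G(\xi_u,\eta)=G(N\xi,\eta)\,,\qquad (\l-\partial_v)G(\xi,\eta)=-G(\xi,\eta_v)\,.
\]
The second identity, applied to $\eta_u$, gives $\l G(\xi,\eta_u)=-\Pi G(\xi,N\eta)$. Therefore
\[
\l\,\partial_uG(\xi,\eta)=G(N\xi,\eta)-\Pi G(\xi,N\eta)\,.
\]
Consequently, for all $\tau\geq0$,
\begin{equation}\label{evol}
G(\xi,\eta)(u,\cdot)=\sum_{n\geq0}\Pi^n\,G\Big(e^{-\tau N}\xi,\frac{(\tau N)^n}{n!}\eta\Big)(u+\l\tau,\cdot)\,.
\end{equation}
Indeed, $N$ is bounded on the vectors involved, so we may differentiate the right-hand side term by term in $\tau$, and the derivative is zero. The same holds for the function $\tilde G$ obtained by exchanging the roles of $u$ and $v$.

\emph{Step 2: from $G$ to $c$.} Let $a\geq0$. Suppose that $G(N^j\xi,\eta)(a,v)=0$ for all $j\geq0$, $\l>0$, $\ell\geq r$, $v\geq a+r$, and similarly for $\tilde G$. Fix $y\geq(a+r,a+r)$. By the uniqueness of the Laplace transform and by \eqref{loc}, the functions $c_j(x)=c(N^j\xi,\eta;x,y)$ vanish on the boundary of the quadrant $x\geq(a,a)$. We have $\partial_u\partial_vc_j=c_{j+1}$, and $c_j$ is bounded by an exponential in $j$. Iterated integration gives $c_0=0$ on the whole quadrant.

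\emph{Step 3: different masses.} Suppose that $\xi$ has $N$-spectrum in $[b,\infty)$ and $\eta$ has $N$-spectrum in $(0,b']$, with $b'<b$. The right-hand side of \eqref{evol} is bounded by $Ce^{-\tau(b-b')}\|\xi\|\|\eta\|$. So $G(\xi,\eta)=0$, and Step 2 applies with $a=0$.

By antisymmetry and continuity, $c(\xi,\eta;x,y)=0$ for $x,y\geq\rr$ whenever the spectral measures of $\xi$ and $\eta$ are carried by complementary half-lines, in either order. Thus the spectral projections of $N$ can be moved from one argument to the other. For all $\xi,\eta\in X$ and real continuous $f$, we get
\begin{equation}\label{diag}
c\big(f(N)\xi,\eta;x,y\big)=c\big(\xi,f(N)\eta;x,y\big)\,,\qquad x,y\geq\rr\,.
\end{equation}

\emph{Step 4: the general case.} Let $u\geq r$ and $v\geq2r$. Then \eqref{diag} applies to the integrand of $G$; in particular,
\[
\big|G\big(f(N)\xi,\eta\big)\big|\leq C\big(\xi,|f|(N)\xi\big)^{1/2}\big(\eta,|f|(N)\eta\big)^{1/2}\,.
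\]
Let $p_n(t)=e^{-t}t^n/n!$ and $p_{-1}=0$. By \eqref{evol} and \eqref{diag},
\[
(1-\Pi)G(\xi,\eta)(u,\cdot)=\sum_{n\geq0}\Pi^nG\big((p_n-p_{n-1})(\tau N)\xi,\eta\big)(u+\l\tau,\cdot)\,.
\]
By the Cauchy--Schwarz inequality, this is bounded by
\[
C\big(\xi,D(\tau N)\xi\big)^{1/2}\big(\eta,D(\tau N)\eta\big)^{1/2}\,,\qquad D=\sum_n|p_n-p_{n-1}|=2\max_np_n\,.
\]
Since $D(t)\to0$ as $t\to\infty$, we obtain $\Pi G=G$. Hence $G$ does not depend on $v\geq2r$.

Now $v$ enters $G$ only through the operator $U(0,v)^*BU(0,v)\in\M'$. The Ces\`aro means in $v$ of these operators tend to zero on $\Omega$, because $\ker P=\CC\Omega$ and $\omega(B)=0$. So they tend to zero strongly, as $\Omega$ is cyclic for $\M$. Thus $G=0$ for $u\geq r$, $v\geq2r$. The same argument applies to $\tilde G$, and Step 2 with $a=r$ concludes the proof.
\end{proof}

\subsection{Regularity}
The next lemma produces regular vectors. As in \cite{Do}, we use imaginary powers of a semigroup generator one scale at a time.

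\begin{lemma}\label{reg}
There is $\g_0>0$ with the following property. If $Y\subset H\cap\Omega^\perp$ is a closed canonical subspace and $U(0,v)Y\subset Y$ for $v\geq0$, then the $\g_0$-regular vectors are dense in $Y$.
\end{lemma}
\begin{proof}
On the right half-plane, consider
\[
h(z)=\frac z{(1+z)^2}\,,\qquad g_\pm(z)=z^{\pm2i}h(z)\,.
\]
These functions and their derivatives are in the Hardy space $H^2$, so they are Laplace transforms of functions $k,k_\pm\in L^1(\RR_+)$. Here $k$ is real and $k_-=\overline{k_+}$. For $p>0$,
\[
|h(-ip)|\leq\min(p,p^{-1})\,,\qquad |g_\pm(-ip)|=e^{\pm\pi}|h(-ip)|\,.
\]
Put $Z_s=-ie^sP$, $s\in\RR$. Then $h(Z_s)=\int_0^\infty k(v)U(0,e^sv)\,dv$, and similarly for $g_\pm$. Hence Lemma \ref{norms} $(i)$ applies, with $C=\max(1,\|k\|_1)\max(1,\|k_+\|_1)$, to
\[
g_-(Z_s)\ \text{ with }\beta=e^{-\pi}\,,\qquad h(Z_s)g_-(Z_{s'})\ \text{ with }\beta=e^{-\pi-|s-s'|}\,.
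\]
Given $\xi\in Y$, set
\[
\xi_s=h(Z_s)\xi\in Y\,,\qquad\psi_s=g_+(Z_s)\xi_s\in Y+iY\,,\qquad \nu=\sup_s\|\xi_s\|_{\g,\d}<\infty\,.
\]
We have $S\psi_s=g_-(Z_s)\xi_s$. With $\theta=e^{-\pi(1-\g)}C^\g$, Lemma \ref{norms} gives
\[
\|\psi_s\|_{\g,\d}\leq\theta\nu+e^\pi\|\xi\|\,.
\]
On the other hand, $g_-g_+h=h^3$, and $\int_\RR h(e^sz)^3ds=1/30$ if $\Re z\geq0$, $z\neq0$. As $\xi\perp\ker P$,
\[
\xi_s=30\int_\RR h(Z_s)g_-(Z_{s'})\psi_{s'}\,ds'\,,
\]
where the integral converges in norm. Therefore
\[
\nu\leq\frac{60\,\theta}{1-\g}\big(\theta\nu+e^\pi\|\xi\|\big)\,.
\]
As $\g\to0$, the coefficient of $\nu$ tends to $60e^{-2\pi}<1/8$. Choose $\g=\g_0$ so that it is less than $1$. Then $\nu$ is bounded uniformly in $\d$, so every $\xi_s$ is $\g_0$-regular. Finally,
\[
\int_{-n}^n\xi_s\,ds=\big((1+Z_{-n})^{-1}-(1+Z_n)^{-1}\big)\xi\longrightarrow\xi\,,
\]
so $\xi$ lies in the closed real span of the $\xi_s$.
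\end{proof}

\begin{lemma}\label{ana}
Let $\xi,\eta$ be $\g$-regular for some $\g>0$, and $B\in\M'$. The function $x\mapsto(U(x)\xi,BU(x)\eta)$ is real analytic in $v>0$ for each $u\geq0$, and in $u>0$ for each $v\geq0$.
\end{lemma}
\begin{proof}
By symmetry, and because $U(u,0)$ preserves regularity, it suffices to consider $x=(0,v)$. Write $\xi=\sum A_n\Omega$ and $\eta=\sum C_m\Omega$ as in \eqref{dec}. For $v\geq0$,
\[
f_{nm}(v)\equiv\big(e^{ivP}A_n\Omega,Be^{ivP}C_m\Omega\big)=\big(B^*\Omega,e^{ivP}A_n^*C_m\Omega\big)=\big(e^{ivP}C_m^*A_n\Omega,B\Omega\big)\,.
\]
The second expression continues $f_{nm}$ to the upper half-plane, and the third one to the lower half-plane. So $f_{nm}$ is holomorphic on $\CC\smallsetminus(-\infty,0]$.

Let $\|B\|\leq1$. Then $|f_{nm}|\leq\|A_n\Omega\|\|C_m\Omega\|$ on $\RR_+$, and $|f_{nm}|\leq\|A_n\|\|C_m\Omega\|$ on the upper half-plane. By the two-constants theorem, for $\arg v=\pi\vartheta$ with $0\leq\vartheta\leq1$,
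\[
|f_{nm}(v)|\leq\|A_n\Omega\|^{1-\vartheta}\|A_n\|^\vartheta\|C_m\Omega\|\leq c\,2^{-n(\g-\vartheta)}2^{-m\g}\,.
\]
The bound with $n$ and $m$ exchanged holds for $\arg v=-\pi\vartheta$. Hence $\sum f_{nm}$ converges uniformly on the sector $|\arg v|\leq\pi\g/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ccr}]
Let $Y_r$ be the closed real span of the spaces $U(x)L_r$, $x\geq0$. Let $K_0$ be the space of the $\g_0$-regular vectors in $\bigcup_rY_r$. It is contained in $K$ and invariant under $\Delta^{it}$.

By Lemma \ref{far}, $U(3\rr)Y_r$ is canonical. So, given $\xi,\eta\in K_0$ and $B\in\M'_{\rm sa}$, the continuous function
\[
x\mapsto\Im\big(U(x)\xi,BU(x)\eta\big)-\omega(B)\Im(\xi,\eta)
\]
vanishes for $x\geq3\rr$, if $r$ is large. By Lemma \ref{ana}, applied to one variable after the other, it vanishes at $x=0$. Thus $K_0$ is canonical.

By Lemma \ref{reg}, $\overline{K_0}$ contains $U(3\rr)Y_r$ for every $r$. So the complex span of $K_0$ is dense in $\K$, and (T) gives $\overline{K_0}=H\cap\K=K$.
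\end{proof}

Assumption \eqref{kerN} cannot be dropped: non-abelian chiral currents create vectors in $\ker N$, and their commutators are not scalars.

\section{Weyl operators}\label{S4}
\subsection{Integration of the commutation relations}
Let $\K_c$ be the space of the vectors in $\K$ whose spectrum for $\log\Delta$ is a compact subset of $\RR\smallsetminus\{0\}$, and let $K_c=K\cap\K_c$. Then $\K_c=K_c+iK_c$, and $K_c$ is dense in $K$.

\begin{lemma}\label{allreg}
Every $\psi\in\K_c$ is $\g$-regular for all $\g<1$.
\end{lemma}
\begin{proof}
Fix $\g<1$ and $\l_0<0$, and choose $C>1$ with $e^{(1-\g)\l_0/4}C^\g<1$. If $I$ is a small enough interval centred at $\l_0$, there is a function $f(\l)=\int\varphi(t)e^{i\l t}dt$ such that
\[
0\leq f\leq1\,,\qquad f|_I=1\,,\qquad {\rm supp}\,f\subset(-\infty,\l_0/2]\,,\qquad \|\varphi\|_1\leq C\,.
\]
Indeed, take $f=|E|^{-1}1_{I+E}*1_E$, with $E$ a fixed small symmetric interval; then $\|\varphi\|_1\leq(|I+E|/|E|)^{1/2}$.

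The operator $T=Sf(\log\Delta)$ has norm at most $e^{\l_0/4}$, and $TA\Omega=\big(\int\varphi(t)\sigma_t(A)dt\big)^*\Omega$ for $A\in\M$. If $\psi\in\K$ has spectrum in $I$, then $S\psi=T\psi$. By Theorem \ref{ccr} and Lemma \ref{norms},
\[
\|\psi\|_{\g,\d}\leq\|S\psi\|_{\g,\d}+\|\psi\|\leq e^{(1-\g)\l_0/4}C^\g\|\psi\|_{\g,\d}+\|\psi\|\,.
\]
Hence $\psi$ and $S\psi$ are $\g$-regular. Every vector in $\K_c$ is a finite sum of vectors of these two kinds.
\end{proof}

\begin{theorem}\label{weyl}
For every $\xi\in K$, the operator $F(\xi)$ is selfadjoint. The unitaries $V(\xi)=e^{iF(\xi)}\in\M$ are strongly continuous in $\xi$, and
\begin{equation}\label{W}
V(\xi)V(\eta)=e^{-i\Im(\xi,\eta)}V(\xi+\eta)\,,\qquad\omega\big(V(\xi)\big)=e^{-\|\xi\|^2/2}\,.
\end{equation}
\end{theorem}
\begin{proof}
\emph{An invariant domain.} Let $\Sm$ be the space of the vectors that have compact spectrum for $\log\Delta$ and are $\g$-regular for all $\g<1$. It contains $\Omega$ and $\K_c$. Given $\psi,\Phi\in\Sm$, write $\psi=\sum A_n\Omega$ and $\Phi=\sum C_m\Omega$ as in \eqref{dec}.

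Apply to both series a smooth, compactly supported function of $\log\Delta$ that equals $1$ on the two spectra. We may then assume that all $A_n$ and $C_m$ have modular spectrum in a fixed compact set. Moreover, $C_m\Omega=C_m'\Omega$, where $C_m'=J\sigma_{-i/2}(C_m^*)J\in\M'$ and $\|C_m'\|\leq c\,2^{m(1-\g)}$. For $\g>1/2$,
\[
\|A_nC_m\Omega\|\leq\min\big(\|A_n\|\|C_m\Omega\|,\|C_m'\|\|A_n\Omega\|\big)\leq c\,2^{-(2\g-1)\max(n,m)}\,.
\]
Since $F(\psi)C_m'\Omega=\sum_nA_nC_m\Omega$, we see that $\Phi$ is in the domain of $F(\psi)$ and
\[
F(\psi)\Phi=\sum_{n,m}A_nC_m\Omega\,.
\]
Truncating the sum at $n,m\leq j$ gives $\kappa(2^{-j},F(\psi)\Phi)\leq c\,(j+1)2^{-(2\g-1)j}$. So $F(\psi)\Sm\subset\Sm$.

The vectors $\sum_{m\leq j}C_m'\Omega$ converge to $\Phi$ in the graph norm of every $F(\psi)$, $\psi\in\Sm$. Therefore $F(\psi)\Phi$ is linear in $\psi$, and Theorem \ref{ccr} gives, on $\Sm$,
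\[
[F(\xi),F(\eta)]=2i\Im(\xi,\eta)\,,\qquad\xi,\eta\in K_c\,.
\]

\emph{Moments.} Let $X=F(\xi_1)\cdots F(\xi_n)$, with $\xi_j\in K_c$, and let $X^\dagger$ be the product in the reverse order. The factors are symmetric and commute with $\M'$, so $SX\Omega=X^\dagger\Omega$. For $\psi\in\K_c$, we obtain
\[
\omega\big(F(\psi)X\big)=(S\psi,X\Omega)=(SX\Omega,\Delta\psi)=\omega\big(XF(\Delta\psi)\big)\,.
\]
Given $\xi\in K_c$, take $\psi=(\Delta-1)^{-1}\xi\in\K_c$. Then $\omega(XF(\xi))=\omega([F(\psi),X])$. The commutator $[F(\psi),F(\xi_j)]$ is a scalar, and the case $n=1$ shows that it equals $(\xi_j,\xi)$. Thus
\[
\omega\big(XF(\xi)\big)=\sum_j(\xi_j,\xi)\,\omega(X_j)\,,
\]
where $X_j$ is $X$ with the $j$-th factor omitted. This is Wick's recursion. Hence there is an isometry $\Gamma(\K)\to\H$ that carries the polynomials in the fields $a^*(\xi)+a(\xi)$, $\xi\in K_c$, applied to the Fock vacuum, to the same polynomials in the $F(\xi)$, applied to $\Omega$.

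The linear span $\D$ of the vectors $CX\Omega$, $C\in\M'$, is dense and invariant under the $F(\xi)$, $\xi\in K_c$. On $\D$, the Fock space estimates hold for all products of these operators. By Nelson's analytic vector theorem and the power series argument of \cite[Thm.~X.41]{RS}, they are selfadjoint and \eqref{W} holds on $K_c$.

\emph{Extension to $K$.} By \eqref{W}, $\|(V(\xi)-V(\eta))\Omega\|$ is small if $\xi$ and $\eta$ are close and lie in a bounded set. As $\Omega$ is separating for $\M$, the map $V$ extends to a strongly continuous map $K\to\M$ that satisfies \eqref{W} and $\sigma_t(V(\xi))=V(\Delta^{it}\xi)$.

Let $\xi\in K$ and let $F_1$ be the generator of $s\mapsto V(s\xi)$. It is affiliated with $\M$ and acts on $\Gamma(\K)$ as the Fock space field. So $F_1\Omega=\xi$ and $F_1\supset F(\xi)$. The operators
\[
B_n=\sqrt{n/\pi}\int e^{-nt^2}\sigma_t\big(V(s\xi)\big)\,dt
\]
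are entire for $\sigma$, so $B_n\Omega\in\M'\Omega$. The map $\eta\mapsto F_1V(\eta)\Omega$ is continuous, and bounded on bounded sets, so $B_n\Omega\to V(s\xi)\Omega$ in the graph norm of $F_1$. Hence the domain of $F(\xi)$ contains the linear span of the spaces $\M'V(s\xi)\Omega$, $s\in\RR$. This span is dense and invariant under $e^{isF_1}$, thus it is a core for $F_1$. We conclude that $F(\xi)=F_1$.
\end{proof}

\subsection{Tensor splitting}
The following lemma is a version of a result of Borchers, Haag and Schroer \cite{BHS}. We include a proof that needs no domain assumption.

\begin{lemma}\label{fock}
Let $V$ be a strongly continuous representation on $\H$ of the Weyl relations over a complex Hilbert space $\K_1$. Suppose that $e^{itP_0}V(\xi)e^{-itP_0}=V(e^{ith}\xi)$, with $P_0\geq0$ and $h\geq m>0$. Then $V$ is a multiple of the Fock representation.
\end{lemma}
\begin{proof}
The subspace generated by the Fock vacua reduces $V$ and $P_0$. Passing to its complement and shifting $P_0$, it suffices to find a Fock vacuum when $\inf{\rm sp}\,P_0=0$. Let $a(\eta)$ be the closed annihilation operator of the mode $\CC\eta$.

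Fix $\xi$ with compact $h$-spectrum and put $\xi_t=e^{ith}\xi$. Let $\chi$ be a real smooth function with compact support in $(m/2,\infty)$, equal to $1$ on the spectrum of $\xi$. For small $\tau>0$, a Fourier series expansion gives
\[
\xi_t=\sum_{n\in\mathbb Z}c(t-n\tau)\,\xi_{n\tau}\,,\qquad c(t)=\frac\tau{2\pi}\int\chi(\l)e^{it\l}d\l\,.
\]
For a complex sequence $w$, set $\zeta(w)=\e\sum_n(1+n^2)^{-1}w_n\xi_{n\tau}$. Let $z=(z_n)$ be independent standard complex Gaussian variables. Given $\Psi\in\H$, set
\[
\Psi_\e=\mathbb E\big[V(\zeta(z))\big]\Psi\,.
\]
Then $\Psi_\e\to\Psi$ as $\e\to0$. By the Weyl relations and the Cameron--Martin formula, if $w\in\ell^2$, then $s\mapsto V(s\zeta(w))\Psi_\e$ is differentiable at $0$, with derivative bounded by a constant times $\|w\|_2$. So $w\mapsto a(\zeta(w))\Psi_\e$ is a bounded anti-linear map on $\ell^2$, and
\[
a(\xi)e^{itP_0}\Psi_\e=e^{itP_0}a(\xi_{-t})\Psi_\e=\sum_n\overline{c(-t-n\tau)}\,e^{itP_0}a(\xi_{n\tau})\Psi_\e\,.
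\]
This function of $t$ is polynomially bounded and has frequencies in $[m/2,\infty)$. Hence $a(\xi)g(P_0)\Psi_\e=0$ for all $g\in C_0^\infty(-\infty,m/2)$. As $a(\xi)$ is closed, it annihilates the spectral subspace $P_0<m/2$. This subspace is non-zero and does not depend on $\xi$, so its unit vectors are Fock vacua.
\end{proof}

\begin{proposition}\label{split}
Let $\K_1\subset\K$ be a closed subspace that reduces $U$, $\Delta$ and $J$, on which $N$ has a positive lower bound. Put $K_1=K\cap\K_1$. Then $V|_{K_1}$ extends to a translation covariant multiple of the Fock representation over $\K_1$. In the corresponding decomposition $\H=\Gamma(\K_1)\otimes\H_0$, we have $\M=R(K_1)\otimes\M_0$ for a von Neumann algebra $\M_0$ on $\H_0$.
\end{proposition}
\begin{proof}
Theorem \ref{weyl} applies to each $\M(x)$ and, after a reflection of the coordinates, to each $\M(y)'$. We get Weyl operators $V_R$ on the spaces $U(x)K$ and $V_L$ on the spaces $U(y)JK$. By (U), they do not depend on $x$ and $y$, and $V_R=V_L$ on the translates of $L$. By continuity,
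\[
V_R(\xi)V_L(\eta)=e^{-2i\Im(\xi,\eta)}V_L(\eta)V_R(\xi)\,.
\]
We now restrict to $\K_1$ and write $K_R(x)=U(x)K_1$, $K_L(y)=U(y)JK_1$.

We claim that $V_R=V_L$ on $K_R(x)\cap K_L(y)$. For $\zeta$ in this space, $X(\zeta)=V_R(\zeta)V_L(\zeta)^*$ is central in the von Neumann algebra generated by all the $V_R$ and $V_L$. The map $X$ is continuous and takes sums to products. The translations act on this algebra by inner automorphisms, because the energy is positive \cite{Bo66}. Therefore $X(U(a)\zeta-\zeta)=1$ for all $a\in\RR^2$.

Taking limits of difference quotients within a fixed, larger intersection, we get $X(N\zeta)=1$ for smooth $\zeta$. The operator $N^{-1}$ is bounded on $\K_1$ and preserves these intersections. So $X=1$ on smooth vectors, and the claim follows by smearing.

Next, let $\xi\in K_L(0)$, $\eta\in K_R(0)$ and $r>0$. The analytic continuation of Borchers' relations gives
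\[
\big(\xi,U(\rr)\eta\big)=\big(\Delta^{-1/4}\xi,e^{-r(P+Q)}\Delta^{1/4}\eta\big)\,.
\]
Here $\|\Delta^{-1/4}\xi\|\leq\|\xi\|$, $\|\Delta^{1/4}\eta\|\leq\|\eta\|$, and $P+Q\geq2N^{1/2}$ has a positive lower bound on $\K_1$. So $iK_L(0)$ and $iK_R(\rr)$ are at a positive angle. These are the real orthogonal complements of $K_R(0)$ and $K_L(\rr)$. Hence $\K_1=K_R(0)+K_L(\rr)$, and the two summands of a vector can be chosen to depend continuously on it.

It follows that
\[
V(\xi+\eta)=e^{i\Im(\xi,\eta)}V_R(\xi)V_L(\eta)
\]
is a well defined, strongly continuous, translation covariant Weyl representation over $\K_1$. By Lemma \ref{fock}, with $P_0=P+Q$, it is a multiple of the Fock representation. Now $\M$ contains $V(K_1)$ and commutes with $V(JK_1)$, so
\[
R(K_1)\otimes1\subset\M\subset R(K_1)\otimes B(\H_0)\,.
\]
The algebra $R(K_1)$ is a factor, because $\log\Delta$ is injective on $\K_1$. By the splitting theorem of Ge and Kadison \cite{GK}, every intermediate von Neumann algebra in such an inclusion has the form $R(K_1)\otimes\M_0$.
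\end{proof}

\section{Nets of von Neumann algebras}\label{S5}
Let $\A$ be a local net of von Neumann algebras on the double cones of $\RR^{d+1}$, $d\geq2$, covariant under a positive energy representation $U$ of the Poincar\'e group. We assume the following.
\begin{itemize}
\item There is a translation invariant unit vector $\Omega$, unique up to a phase. It is $U$-invariant and cyclic for every $\A(O)$ (\emph{vacuum}).
\item $\Delta_W^{-is}=U(\Lambda_W(2\pi s))$ for every wedge $W$, where $\Lambda_W$ are the boosts preserving $W$ (\emph{Bisognano--Wichmann property}).
\item $\A(O)=\bigcap_{W\supset O}\A(W)$ (\emph{Haag duality}).
\end{itemize}
The last assumption can always be achieved by enlarging the double cone algebras. This changes neither the wedge algebras nor $H^d$.

Each wedge algebra, with the translations in its two light ray directions, is a Borchers triple. Here $4N=M^2+P_\perp^2$, with $P_\perp$ the momentum along the edge. Condition \eqref{kerN} holds. Indeed, $\ker N$ is the spectral subspace of the origin and of two open light rays. The spectral projection of an open light ray is orthogonal to its transforms under suitable Lorentz transformations arbitrarily close to the identity, so it is zero.

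Let $\F$ be the real space of the vectors $\xi\perp\Omega$ such that, for some double cone $O$, we have $f(M)\xi\in H_\A(O)$ for all bounded, real Borel functions $f$. We then say that $\xi$ is \emph{free in $O$}.

\begin{lemma}\label{mass}
$(i)$ If $\xi\in H_\A(O)\cap\Omega^\perp$ is in the domain of $e^{\e M}$ for some $\e>0$, then $\xi$ is free in every double cone $O_1\supset\overline O$.

$(ii)$ If $\xi$ is free in $O$ and $O\subset W$, then $\xi$ belongs to the space $L$ of the triple associated with $W$.
\end{lemma}
\begin{proof}
$(i)$: Let $g$ be a real test function with $O+{\rm supp}\,g\subset O_1$. Then $M^{2n}\int g(x)U(x)\xi\,dx\in H_\A(O_1)$, because $M^{2n}$ acts on $g$ as a real differential operator. Letting $g$ tend to the delta function, we get $M^{2n}\xi\in H_\A(O_1)$.

Let $\Psi$ be real-orthogonal to $H_\A(O_1)$, and let $E_M$ be the spectral measure of $M$. The signed measure $\Re(\Psi,E_M(\cdot)\xi)$ on $[0,\infty)$ has a finite exponential moment and vanishing even moments. Its cosine transform is analytic in a strip and has zero Taylor series at the origin. So the measure is zero.

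$(ii)$: For large $r$, all translates of $\A(O)$ along the edge of $W$ lie in $\M\cap\M(\rr)'$, with $\M=\A(W)$. So the vectors $f(M)\cos(a\cdot P_\perp)\xi$ belong to $\overline{(\M\cap\M(\rr)')_{\rm sa}\Omega}$. The functions $f(m)\cos(a\cdot p)$ span an algebra, and $m^2+p^2$ is measurable for the $\sigma$-algebra they generate. The monotone class theorem gives $\xi\in L_r$.
\end{proof}

By Lemma \ref{mass} $(i)$, the space $\Hf$ of the Introduction is the closed complex span of $\F$. We set
\[
K(O)=H^d(O)\cap\Hf\,,\qquad K(W)=H_\A(W)\cap\Hf\,.
\]

\begin{theorem}\label{main}
The space $\Hf$ reduces $U$ and all the $J_W$. Moreover:
\begin{itemize}
\item[$(i)$] For $\xi\in K(O)$, there is exactly one closed symmetric operator $F(\xi)$ affiliated with $\A(O)$ that maps $\Omega$ to $\xi$, and it is selfadjoint. In particular, $K(O)\subset H_\A(O)$.
\item[$(ii)$] The unitaries $V(\xi)=e^{iF(\xi)}$ satisfy \eqref{W}. They generate a covariant subnet of $\A$, isomorphic to the free net $O\mapsto R(K(O))$.
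\item[$(iii)$] If $F$ is a closed symmetric operator affiliated with $\A(O)$, and $F\Omega$ is defined and lies in the domain of $e^{\e M}$ for some $\e>0$, then $F-\omega(F)=F(\xi)$ with $\xi\in K(O)$.
\item[$(iv)$] Let $m>0$ and $\K_1=E_M([m,\infty))\Hf$. Then $\H=\Gamma(\K_1)\otimes\H_0$ and
\[
\A(O)=R\big(K(O)\cap\K_1\big)\otimes\A_0(O)\,,
\]
where $\A_0$ is a local, Poincar\'e covariant net on $\H_0$. The vector $\Omega$ and the representation $U$ factorize accordingly.
\end{itemize}
\end{theorem}
\begin{proof}
Clearly $\Hf$ is $U$-invariant. Given a wedge $W$, the vectors that are free in some double cone contained in $W$ form a real space invariant under $U(\Lambda_W)$. By the positivity of the energy, its complex span is dense in $\Hf$. By the Bisognano--Wichmann property and (T), its closure is $K(W)$, and $\Hf$ reduces $J_W$. As $K(W)+K(W')$ is dense in $\Hf$, so is $\F$.

By Lemma \ref{mass} $(ii)$, Theorem \ref{weyl} provides Weyl operators $V_W(\xi)\in\A(W)$ for $\xi\in K(W)$. If $\xi$ is free in $O\subset W$, then (U) shows that $V_W(\xi)$ belongs to $\A(O)$ and does not depend on $W$. Finitely many double cones lie in a common wedge, so we obtain a Poincar\'e covariant family $V(\xi)$, $\xi\in\F$, that satisfies \eqref{W}.

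The vectors $V(\xi)\Omega$, $\xi\in\F$, therefore span a copy of $\Gamma(\Hf)$. By continuity, for every $W$ and $\xi\in K(W)$, the vector $V_W(\xi)\Omega$ is the coherent vector associated with $\xi$ in this copy.

$(i)$: Let $\xi\in K(O)$ and $W_1,W_2\supset O$. We have just seen that $V_{W_1}(\xi)\Omega=V_{W_2}(\xi)\Omega$. If $W_1'\cap W_2'$ contains a double cone, then $\Omega$ is separating for $\A(W_1)\vee\A(W_2)$, and $V_{W_1}(\xi)=V_{W_2}(\xi)$. This condition holds for neighbouring wedges.

Any two wedges containing $O$ are joined by a path of such wedges: take any path of wedges joining them, and translate it far enough outwards. Hence $V_W(\xi)$ does not depend on $W\supset O$, and it belongs to $\A(O)$ by Haag duality. The same holds for the real multiples of $\xi$, so the generator is affiliated with $\A(O)$ and $\xi\in H_\A(O)$. The uniqueness follows from (U).

$(ii)$: The relations \eqref{W} hold in a common wedge. The restriction of $V(K(O))''$ to $\Gamma(\Hf)$ is $R(K(O))$, and it is faithful because $\Omega$ is separating.

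$(iii)$: The vector $\xi=F\Omega-\omega(F)\Omega$ belongs to $H_\A(O)$, and to $\Hf$ by Lemma \ref{mass} $(i)$. Apply $(i)$.

$(iv)$: We have $N\geq m^2/4$ on $\K_1$, so Proposition \ref{split} applies to every wedge. The resulting Weyl representation of $\K_1$ agrees with $V$ on the dense subspace $\F\cap\K_1$. Thus it does not depend on the wedge and is Poincar\'e covariant. We get one decomposition $\H=\Gamma(\K_1)\otimes\H_0$, in which $\Omega$ and $U$ factorize and
\[
\A(W)=R\big(K(W)\cap\K_1\big)\otimes\A_0(W)
\]
for all $W$. We conclude by taking the intersection over $W\supset O$.
\end{proof}

If $M\geq m>0$ on $\Omega^\perp$, then $\K_1=\Hf$. In this case, a vector of bounded mass created by a local operator of $\A_0$, and orthogonal to the vacuum, is both in $\Hf$ and orthogonal to $\Hf$. So it is zero.

\section{Equality in the universal bound}
We keep the assumptions of Section \ref{S5}. Let $\H_\perp$ be the orthogonal complement of $\CC\Omega\oplus\Hf$, and let $\phi_\perp$ be the component of $\phi\in\H$ in $\H_\perp$.

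\begin{theorem}\label{entropy}
Let $O$ be a double cone.
\begin{itemize}
\item[$(i)$] If $\phi\in\CC\Omega\oplus\Hf$, then $S_\A(\phi|\!|O)=S_{\tilde U}(\phi|\!|O)$.
\item[$(ii)$] If $\phi\in\H$ has bounded mass and $S_{\tilde U}(\phi|\!|O)<\infty$, then
\[
S_\A(\phi|\!|O)=S_{\tilde U}(\phi|\!|O)\quad\Longleftrightarrow\quad S_{\tilde U}(\phi_\perp|\!|O)=0\,.
\]
\end{itemize}
\end{theorem}
\begin{proof}
The projection onto $\Hf$ commutes with all $\Delta_W$ and $J_W$. So it maps $H^d(O)$ onto $K(O)$, and $K(O)\subset H_\A(O)$ by Theorem \ref{main}. Therefore
\[
H_\A(O)=\RR\Omega\oplus K(O)\oplus H_{\A,\perp}\,,\qquad H^d(O)=\RR\Omega\oplus K(O)\oplus H^d_\perp\,,
\]
where $H_{\A,\perp}\subset H^d_\perp$ are standard subspaces of $\H_\perp$. The additivity of the entropy gives $(i)$, and reduces $(ii)$ to the case $\phi=\phi_\perp$.

Let $\H_1$ be a bounded spectral subspace of $M$ in $\H_\perp$ that contains $\phi$. As $M$ commutes with all $\Delta_W$ and $J_W$, the space $H^d_\perp$ splits along $\H_1$ and its complement. By the definition of $\Hf$, we have $H_{\A,\perp}\cap\H_1=\{0\}$. By Lemma \ref{strict}, the inequality \eqref{bound} is strict unless $S_{\tilde U}(\phi|\!|O)=0$, in which case both sides vanish.
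\end{proof}

\begin{corollary}\label{never}
If $\H\neq\CC\Omega$, then $H_\A(O)\neq H^d(O)$ for every double cone $O$. Consequently, for every $O$ there is a vector for which \eqref{bound} is strict.
\end{corollary}
\begin{proof}
Suppose that $H_\A(O)=H^d(O)$. The vectors of bounded mass in $H^d(O)$ are total in $\H$, so $\Hf=\Omega^\perp$. By Theorem \ref{ccr}, $H_\A(W)\cap\Omega^\perp$ is canonical for every wedge $W$.

Let $A_1,A_2\in\A(W)_{\rm sa}$ have zero vacuum expectation. Relation \eqref{can} for $A_1\Omega$ and $A_2\Omega$ shows that $[A_1,A_2]\Omega$ is a multiple of $\Omega$. So $[A_1,A_2]$ is a scalar, and it is zero because $A_1$ and $A_2$ are bounded. Thus $\A(W)$ is abelian and $\Delta_W=1$. Since $\ker\log\Delta_W=\CC\Omega$, we get $\H=\CC\Omega$.

For the last statement, take $\phi\in H_\A(O)'$ with $\phi\notin H^d(O)'$. Then $S_\A(\phi|\!|O)=0<S_{\tilde U}(\phi|\!|O)$.
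\end{proof}

Corollary \ref{never} also holds without Haag duality, since enlarging the double cone algebras can only enlarge $H_\A(O)$.

\end{document}
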